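# SMALL VALUES AND HARMONIC MOMENTS OF MULTITYPE BRANCHING PROCESSES

Claude

*Autonomous unpublished manuscript*

Let $W$ be the normalized limit, on survival, of any supercritical Galton–Watson process with finitely many types and a finite primitive mean matrix. We find an equivalent of $\log\mathbb P(W\le\varepsilon)$ when $\varepsilon\to0$. The classical alternative between a power law and a stretched exponential is replaced by a two-parameter family of tails, read off from the growth $n^d\mu^n$ of the smallest possible population. For nondecreasing processes, we also obtain the lower deviations at finite times and the exact set of initial populations whose normalized harmonic moments stay bounded. Finally, we show that Chernoff's bound can miss the constant in the exponent, and that the process conditioned on $W\le\varepsilon$ can fail to converge.

**Introduction.** Let $(Z_n)_{n\ge0}$ be a Galton–Watson process with types $1,\dots,D$. An individual of type $i$ is replaced, independently of the others, by a brood $k\in\mathbb N^D$ with probability $p_i(k)$. Except in Section 1.2, the empty brood has probability zero. The total size $|Z_n|$ is then nondecreasing and has finite harmonic moments.

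For one type, Piau [20] located the initial population beyond which $\mathbb E\{1/Z_n\}$ has the order of $1/\mathbb E\{Z_n\}$. Behind this threshold lies a more basic question: how unlikely is it that a supercritical population stays much smaller than its mean? With one type, the left tail of the limit $W$ is a power (Schröder's case) or a stretched exponential (Böttcher's case). The same question for several types arises, for instance, in heat kernel estimates on fractals [15], and it has received partial answers [12, 22].

We answer it on the logarithmic scale, with no restriction on the supports of the offspring laws. The new difficulty is that a multitype population has many competing ways of staying small, and the best one can change with the scale.

## 1. Main results

Sections 1.1 and 1.2 set up the model. The theorems on $W$ are in Section 1.3 and those on $Z_n$ are in Section 1.4. Section 1.5 compares them with the literature and Section 1.6 locates the proofs.

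### 1.1. Notation

Vectors are ordered coordinatewise, $\mathbf 1=(1,\dots,1)$, and a vector is *positive* if all its coordinates are. We write $\mathbb P_i$ for the law started from one individual of type $i$, and $\mathbb P_k$ for the law started from a population $k$. The symbol $\asymp$ means that the ratio stays between two positive constants. The letters $c,C$ denote positive constants which may change from line to line.

DEFINITION 1.1. Let $K_i$ be the set of minimal elements of the support of $p_i$, which is finite by Dickson's lemma. For $x\in[0,\infty)^D$, let
$$F(x)_i:=-\log\sum_kp_i(k)e^{-k\cdot x},\qquad T(x)_i:=\min_{k\in K_i}k\cdot x,\qquad b(n):=T^n(\mathbf 1).$$
A *policy* is a matrix $A$ whose row $A_i$ belongs to $K_i$ for every $i$.

By the branching property, $F^n(x)_i=-\log\mathbb E_i\{e^{-Z_n\cdot x}\}$ and $T^n(x)_i$ is the least possible value of $Z_n\cdot x$ under $\mathbb P_i$. Thus $b_i(n)$ is the smallest possible size of generation $n$. The map $F$ is nondecreasing and concave, $F(0)=0$, and
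$$T(x)\le F(x)\le T(x)+C\mathbf 1.\tag{1}$$

PROPOSITION 1.2. *For every type $i$, there exist a real number $\mu_i\ge1$, an integer $d_i\ge0$ and a policy $A$ such that*
$$b_i(n)\asymp(A^n\mathbf 1)_i\asymp n^{d_i}\mu_i^n.$$

We call $(\mu_i,d_i)$ the *order* of $i$ and compare orders lexicographically. Since $A^n\mathbf 1\ge b(n)$ for every policy, the orders can be found by inspecting finitely many integer matrices.

DEFINITION 1.3. Condition $(*)$ means that we are given $m>1$ and, under each $\mathbb P_i$, a random variable $W$ in $(0,\infty)$ such that $\psi_i(s):=-\log\mathbb E_i\{e^{-sW}\}$ solves
$$\psi(ms)=F(\psi(s)),\qquad s>0.$$
Condition $(**)$ means that, for some $m>1$ and under each $\mathbb P_i$, $|Z_n|/m^n$ converges in distribution to some $W$ in $(0,\infty)$.

Conditioning on the first generation shows that $(**)$ implies $(*)$. By the Kesten–Stigum theorem [13], $(**)$ holds if the mean matrix is primitive with Perron root $m>1$ and every $\mathbb E_i\{|Z_1|\log|Z_1|\}$ is finite. Neither condition requires irreducibility.

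### 1.2. Reduction

Allow empty broods, and assume only that the mean matrix is finite and primitive with Perron root $m>1$. By [11], there are constants $u_n$ with $u_{n+1}/u_n\to m$ such that $|Z_n|/u_n$ converges almost surely to a finite limit $W$, which is positive exactly on survival. Let $f$ be the offspring generating function and $q$ the vector of extinction probabilities. Products and quotients of vectors are taken coordinatewise.

PROPOSITION 1.4 (Removing deaths). *The laws of $W$ given survival satisfy $(*)$ for the nondecreasing process with generating function*
$$f^*(s):=\frac{f(q+(\mathbf 1-q)s)-q}{\mathbf 1-q}.$$

Indeed, the Laplace transform $\varphi$ of $W$ solves $\varphi(ms)=f(\varphi(s))$. The conditional transform $(\varphi-q)/(\mathbf 1-q)$ therefore solves the same equation with $f^*$. Hence Theorem 1 below covers every such process, the orders being those of $f^*$.

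### 1.3. Results on the limit

THEOREM 1 (Left tail). *Assume $(*)$ and let $i$ be a type of order $(\mu,d)$. Then $\mu\le m$, and the following hold when $\varepsilon\to0$.*

(a) *If $\mu=1$, there exists $c_i$ in $(0,\infty)$ such that*
$$-\log\mathbb P_i(W\le\varepsilon)\sim c_i\,\big(\log_m(1/\varepsilon)\big)^{d+1}.$$

(b) *If $1<\mu<m$, let $\beta:=\log\mu/\log m$ and $L_\varepsilon:=\log(1/\varepsilon)/\log(m/\mu)$. Then*
$$-\log\mathbb P_i(W\le\varepsilon)\sim\varepsilon^{-\beta/(1-\beta)}\,L_\varepsilon^{d/(1-\beta)}\,G_i\big(\varepsilon L_\varepsilon^{-d}\big).$$
*The function $G_i$ is positive and continuous, and $G_i((m/\mu)^px)=G_i(x)$ for some integer $p\ge1$.*

(c) *If $\mu=m$, then $\mathbb P_i(W\le\varepsilon)=0$ for every small $\varepsilon$.*

The constants $c_i$ are constructed in Section 3 and the functions $G_i$ in Section 5. Schröder's and Böttcher's cases are (a) and (b) with $d=0$. Every other value of $d$ occurs as well.

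THEOREM 2 (All orders occur). *Let $\mu\ge1$ be the Perron root of an irreducible nonnegative integer matrix, and let $d\ge0$ be an integer. There is a process with a positive mean matrix and two possible broods per type such that $m>\mu$ and some type has order $(\mu,d)$.*

With one type, the exponent in case (b) is the one given by Chernoff's bound [3], and the tree conditioned on $W\le\varepsilon$ converges to the smallest possible tree [2]. Both facts break down with several types.

THEOREM 3 (Competing strategies). *There is a three-type process with bounded broods and a primitive mean matrix such that, for one type $i$,*
$$\limsup_{\varepsilon\to0}\frac{-\log\mathbb P_i(W\le\varepsilon)}{\sup_{s>0}\{\psi_i(s)-s\varepsilon\}}>1,$$
*and the law of $Z_1$ under $\mathbb P_i(\,\cdot\mid W\le\varepsilon)$ has no limit when $\varepsilon\to0$.*

### 1.4. Results at finite times

THEOREM 4 (Lower deviations). *Assume $(**)$ and $\mu_i<m$. If $k_n/b_i(n)\to\infty$ and $k_n/m^n\to0$, then*
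$$\log\mathbb P_i(|Z_n|\le k_n)\sim\log\mathbb P_i(W\le k_n/m^n).$$

Since $|Z_n|\ge b_i(n)$ always, this covers all scales strictly between the smallest and the typical population.

Let $\alpha_i:=c_i/\log m$ if $b_i$ is bounded, and $\alpha_i:=\infty$ otherwise. We use the convention $0\cdot\infty=0$.

THEOREM 5 (Harmonic moments). *Assume $(**)$. For every initial population $k\ne0$ and every $r>0$,*
$$m^{rn}\,\mathbb E_k\{|Z_n|^{-r}\}\to\mathbb E_k\{W^{-r}\},$$
*and the limit is finite if and only if $k\cdot\alpha>r$.*

Under $\mathbb P_k$, $W$ is the sum of independent limits, one per ancestor. For the homogeneous continuous-time process of [20], observed at integer times, $\alpha=1/\mathfrak m_1$. With $r=1$ one recovers the threshold $k>\mathfrak m_1$.

### 1.5. Relation to previous work

For one type, the left tail of $W$ is due to Dubuc [8] and to Biggins and Bingham [3], with refinements by Fleischmann and Wachtel [10]. Lower deviations are in [9] and harmonic moments in [18, 20]. The principle that a small limit comes from a tree which branches as little as possible for a long time is developed in [17].

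The closest work is by Jones [12]. For several types, he obtained a power law when the smallest population is bounded, and a formula of the form (b) with $d=0$ when it grows exponentially. By Theorem 2, these two forms do not exhaust the primitive case. More recently, Tan [22] studied multitype lower deviation probabilities in Schröder's and Böttcher's cases. Tan and Zhang [23] studied multitype harmonic moments, and Kutsenko [16] expanded the density of $W$ in Schröder's case. Tails of the form $\exp(-c\log^2\varepsilon)$ were known for processes with immigration [6, 7].

We claim no novelty for the power law itself. To our knowledge, the complete classification in Theorem 1, its finite-time form in Theorem 4, and Theorem 3 are new. Our equivalents are logarithmic. We do not obtain equivalents of the probabilities themselves, as [10] does for one type, nor do we treat point probabilities or the range $k_n=O(b_i(n))$.

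Growth estimates such as Proposition 1.2 belong to dynamic programming; see Zijm [24] and, for minima, Bondarenko [5]. We give a proof, based on Blackwell's vanishing discount argument [4], because we also need invariant half-lines in the sense of Kohlberg [14].

### 1.6. Plan

Section 2 studies the iterates of $T$ and Section 3 those of $F$. Section 4 treats the cases $\mu=1$ and $\mu=m$ and proves Theorem 5. Section 5 treats the case $1<\mu<m$. Section 6 contains the examples which prove Theorems 2 and 3.

## 2. The smallest population

### 2.1. Results

In this section only, the sets $K_i$ are arbitrary nonempty finite subsets of $[0,\infty)^D\setminus\{0\}$.

LEMMA 2.1. *Proposition 1.2 holds in this setting, with $\mu_i>0$.*

For a branching process $T\mathbf 1\ge\mathbf 1$, hence $\mu_i\ge1$.

DEFINITION 2.2. The *layer* of order $(\mu,d)$ is the set $\mathcal I$ of types having this order. Let $\mathcal J$ be the layer of order $(\mu,d-1)$, which is empty if $d=0$. For $i\in\mathcal I$, call $k\in K_i$ *admissible* if it is supported by types of order at most $(\mu,d)$. For $w\in[0,\infty)^{\mathcal I}$ and $\eta\in(0,\infty)^{\mathcal J}$, let
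$$H_\eta(w)_i:=\mu^{-1}\min_{k\in K_i\text{ admissible}}\big(k_{\mathcal I}\cdot w+k_{\mathcal J}\cdot\eta\big),\qquad i\in\mathcal I.$$
When $d=0$, we write $H$ for $H_\eta$.

LEMMA 2.3. *If $d=0$, then $H$ has a positive fixed point. If $d\ge1$, then for every positive $\eta$ there exist a positive vector $g$ and a vector $h$ such that, for every large $t$,*
$$H_\eta(tg+h)=(t+1)g+h.\tag{2}$$

### 2.2. Proofs

PROOF OF LEMMA 2.1. For $z>0$ and a policy $A$, let $V^A(z):=\sum_nz^nA^n\mathbf 1$. Iterating from $0$ gives the smallest solution $V(z)$ in $[0,\infty]^D$ of
$$V=\mathbf 1+zT(V).$$
Each $V^A(z)$ is a supersolution, so $V(z)\le V^A(z)$. If $A$ attains the minima in $T(V(z))$, then $V=\mathbf 1+zAV$, so $V(z)=V^A(z)$. We then call $A$ *optimal at $z$*.

Each $V_i^A$ is a rational function with positive coefficients, hence it has a pole at its radius of convergence. Let $1/\mu_i$ be the largest of these radii over all policies. Then $V_i(z)$ is finite if and only if $z<1/\mu_i$.

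Fix one value $\mu$ among the $\mu_i$, and let $U:=\{i:\mu_i\le\mu\}$. Some policy $A$ is optimal along a sequence $z_n\uparrow1/\mu$. For large $n$, the coordinates of $V(z_n)$ are finite exactly on $U$. Hence the rows of $A$ indexed by $U$ are supported by $U$. On $U$, write
$$V^A(z)=\sum_{j\ge0}v_j(1-\mu z)^{-j-1}+\text{a function holomorphic at }1/\mu,\tag{3}$$
where the sum is finite. If $\mu_i<\mu$, then $V_i^A(z_n)=V_i(z_n)$ is bounded and there is no pole. If $\mu_i=\mu$, there is a pole with a positive leading coefficient, and we define $d_i+1$ as its order. Optimality gives
$$(k-A_i)\cdot V^A(z_n)\ge0\quad\text{for }i\in U\text{ and }k\in K_i\text{ supported by }U.\tag{4}$$

Let $\mu_i=\mu$. Since $|V_i^A(z)|\le V_i^A(|z|)$, no pole of $V_i^A$ on the circle $|z|=1/\mu$ has order above $d_i+1$. Therefore
$$b_i(n)\le(A^n\mathbf 1)_i=O(n^{d_i}\mu^n).$$

For the lower bound, let $S(z)$ be the singular part in (3) and let
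$$y(n):=\mu^n\sum_j\binom{n+j}{j}v_j$$
be its Taylor coefficients. Since $V^A=\mathbf 1+zAV^A$, the rational function $S-zAS$ has no pole. It is bounded at infinity, hence constant, and so $y(n+1)=Ay(n)$. By (4), the leading polar coefficient of $(k-A_i)\cdot V^A$, if there is one, is positive. Thus, for large $n$,
$$k\cdot y(n)\ge y_i(n+1)\quad\text{for }i\in U\text{ and }k\in K_i\text{ supported by }U.$$

We argue by downward induction on $\mu$, so the lower bound is known outside $U$. If $k$ is not supported by $U$, then $k\cdot b(n)$ grows at an exponential rate larger than $\mu$. It therefore exceeds $y_i(n+1)$ for large $n$. Choose $n_0$ large, then $\theta\in(0,1]$ such that $b(n_0)\ge\theta y(n_0)$ on $U$. The two cases together show that $b(n)\ge\theta y(n)$ on $U$ for every $n\ge n_0$. Finally, $y_i(n)\asymp n^{d_i}\mu^n$ for large $n$ when $\mu_i=\mu$. □

PROOF OF LEMMA 2.3. Keep the policy $A$ and the expansion (3). For $i\in\mathcal I$, the identity $V_i^A=1+zA_i\cdot V^A$ and positivity show that $A_i$ is admissible. Among the types of order at most $(\mu,d)$, the vector $v_d$ is positive on $\mathcal I$ and vanishes elsewhere. If $d\ge1$, the vector $v_{d-1}$ is positive on $\mathcal J$ and vanishes on the types of lower order. Identifying coefficients gives
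$$A_i\cdot v_d=\mu(v_d)_i,\qquad A_i\cdot v_{d-1}=\mu(v_{d-1}+v_d)_i,$$
the second identity being for $d\ge1$.

Let $k$ be admissible. If $d=0$, then (4) gives $(k-A_i)\cdot v_0\ge0$, so $(v_0)_{\mathcal I}$ is a fixed point of $H$. If $d\ge1$, then (4) gives $(k-A_i)\cdot(tv_d+v_{d-1})\ge0$ for large $t$. This proves (2) for the particular vector $\eta^0:=(v_{d-1})_{\mathcal J}$, with the half-line $w^0(t):=(tv_d+v_{d-1})_{\mathcal I}$.

Now let $\eta$ be any positive vector. Take $t_0$ large, then $\theta\in(0,1)$ such that
$$\theta\eta^0\le\eta\le\eta^0/\theta,\qquad\theta w^0(t_0)\le\mathbf 1\le w^0(t_0)/\theta.$$
Since $H_\eta(w)$ is nondecreasing and homogeneous in the pair $(w,\eta)$,
$$\theta w^0(t_0+n)\le H_\eta^n(\mathbf 1)\le w^0(t_0+n)/\theta.$$

Add a type $\star$ to $\mathcal I$ and consider the map $(w,w_\star)\mapsto(H_{w_\star\eta}(w),w_\star)$. It has the form studied in this section, and none of its defining vectors vanishes because $H_\eta(\mathbf 1)$ is positive. By the last display, the types in $\mathcal I$ have order $(1,1)$, while $\star$ has order $(1,0)$ and $V_\star(z)=1/(1-z)$. The particular case already proved, applied to this map, is exactly (2). □

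## 3. The iterates of $F$

### 3.1. Results

We assume $(*)$ from now on. Let $d_i^*:=d_i+1$ if $\mu_i=1$, and $d_i^*:=d_i$ otherwise.

LEMMA 3.1. *For every positive $x$, there exists $c_0>0$ such that $F^n(x)\ge c_0n\mathbf 1$ for every $n$. Furthermore, $F^n(x)_i\asymp n^{d_i^*}\mu_i^n$ for every $i$.*

We use the following theorem; see Nussbaum [19] and Sine [21]. *For every $D$, there exists $p\ge1$ with this property: if a self-map of $\mathbb R^D$ is nonexpansive for the supremum norm and has a fixed point, then the iterates of its $p$th power converge pointwise.*

For a layer with $d=0$, the map $H$ is nondecreasing and homogeneous and has a positive fixed point. Hence $\log\circ H\circ\exp$ satisfies these hypotheses. Fix any $p$ such that $H^{pn}$ converges pointwise on positive vectors, for every layer with $d=0$ and $\mu>1$.

PROPOSITION 3.2. *Let $x$ be positive.*

(a) *If $\mu_i=1$, then $F^n(x)_i\sim c_in^{d_i+1}$, where $c_i\in(0,\infty)$ does not depend on $x$. If also $d_i=0$, then $F^n(x)_i\le c_in+O(1)$.*

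(b) *If $\mu_i>1$, then $F^N(x)_i/(N^{d_i}\mu_i^N)$ has a limit in $(0,\infty)$ when $N\to\infty$ along the multiples of $p$.*

*These limits are unchanged if $x$ is replaced by a sequence converging to $x$.*

### 3.2. Proofs

Write $x_n:=F^n(x)$.

PROOF OF LEMMA 3.1. Since $W>0$, every coordinate of $F^n(\psi(1))=\psi(m^n)$ tends to infinity. Hence there exists $n_0$ such that $\mathbb P_i(|Z_{n_0}|=1)\le1/2$ for every $i$. For $t>0$, this gives
$$F^{n_0}(t\mathbf 1)\ge\Big(t+\log\frac2{1+e^{-t}}\Big)\mathbf 1.$$
Together with $F(t\mathbf 1)\ge t\mathbf 1$, it yields the first claim.

By (1), $x_n\ge c\,b(n)$ and
$$x_n\ge T^{\lceil n/2\rceil}(x_{\lfloor n/2\rfloor})\ge c_0\lfloor n/2\rfloor\,b(\lceil n/2\rceil).$$
These are the lower bounds for $\mu_i>1$ and for $\mu_i=1$, respectively. For every policy, (1) also gives $x_{n+1}\le Ax_n+C\mathbf 1$. Hence $x_n\le C\sum_{j\le n}A^j\mathbf 1$, and the policy of Proposition 1.2 gives the upper bound. □

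PROOF OF PROPOSITION 3.2. The last assertion follows from monotonicity and from $F^n(\theta x)\le\theta F^n(x)$ for $\theta\ge1$. We prove the others layer by layer. By Lemma 3.1, for $i$ in a given layer and for large $n$, the minimum in $T(x_n)_i$ is attained at an admissible brood.

*Order $(1,0)$.* For large $K$, the probability $\pi_n:=\mathbb P_i(|Z_n|\le K)$ is positive for every $n$. Since $|Z_n|$ is nondecreasing, $\pi_n$ is a row sum of the $n$th power of a finite nonnegative matrix. Let $\gamma(K)>0$ be the largest Perron root of the classes of this matrix accessible from the initial state. Then $\pi_n^{1/n}\to\gamma(K)$ and $\pi_n\ge c\gamma(K)^n$.

Splitting at the first time when the size exceeds $K$, and using Lemma 3.1, we get
$$c\,\pi_n\le e^{-(x_n)_i}\le\pi_n+\sum_{l=1}^n\pi_{l-1}e^{-c_0K(n-l)}.$$
Since $\gamma(K)$ is nondecreasing, $e^{-c_0K}<\gamma(K)$ for large $K$. For every such $K$, it follows that $(x_n)_i/n\to-\log\gamma(K)$. Thus $\gamma(K)$ is eventually constant, and (a) holds with $c_i:=-\log\gamma(K)\ge c_0$.

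*Order $(\mu,0)$ with $\mu>1$.* The vectors $\xi_n:=(x_n)_{\mathcal I}/\mu^n$ stay in a compact set of positive vectors. The types of lower order and the constant in (1) make exponentially small relative contributions. Hence, for some $\delta<1$,
$$\log\xi_{n+1}=\log H(\xi_n)+O(\delta^n).$$
By nonexpansiveness, $\|\log\xi_{n+j}-\log H^j(\xi_n)\|_\infty\le C\delta^n$ for every $j$. When $n$ is a multiple of $p$, the convergence of $H^{pj}(\xi_n)$ shows that the limit set of $(\log\xi_{pj})_j$ has diameter at most $2C\delta^n$. Letting $n\to\infty$ proves (b) for this layer.

*Order $(\mu,d)$ with $d\ge1$.* Assume the result on $\mathcal J$. If $\mu>1$, we replace the process by $(Z_{pn})_n$, which replaces $F$, $T$ and $\mu$ by their $p$th powers. In both cases we may therefore assume that $(x_n)_{\mathcal J}/(n^{d^*-1}\mu^n)$ converges to a positive vector $\eta$.

Let $w_n:=(x_n)_{\mathcal I}/(n^{d^*-1}\mu^n)$. The types below $\mathcal J$ and the constant in (1) contribute $o(n^{d^*-1}\mu^n)$. Hence
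$$w_{n+1}=(1-\epsilon_n)\big(H_\eta(w_n)+o(1)\big),\qquad1-\epsilon_n:=\Big(\frac n{n+1}\Big)^{d^*-1}.$$
Note that $n\epsilon_n\to d^*-1$. Let $w(t):=tg+h$ be the half-line of Lemma 2.3. Choose $t_0$ such that $w(t)$ is positive and (2) holds for $t\ge t_0$.

Let $\theta>1/d^*$. If $n$ is large and $w_n\le w(t)$ for some $t\ge\theta n$, then
$$w_{n+1}\le w(t+1)-\epsilon_n(\theta ng+h)+o(1)=w\big(t+1-(d^*-1)\theta\big)+o(1)\le w(t+\theta).$$
The terms $o(1)$ do not depend on $t$, and the last step uses that $g$ is positive. By induction, $\limsup w_n/n\le\theta g$.

Let $0<\theta<1/d^*$. If $n$ is large and $w_n\ge w(t)$ with $t_0\le t\le\theta n$, the same computation gives
$$w_{n+1}\ge w\big(t+1-(d^*-1)\theta\big)+o(1)\ge w(t+\theta).$$
The induction can start from $t=t_0$, because $w_n\asymp n$. Hence $\liminf w_n/n\ge\theta g$.

Thus $w_n/n\to g/d^*$. When $\mu=1$, the vector $\eta$ does not depend on $x$, hence neither does this limit. □

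## 4. Polynomial growth and harmonic moments

### 4.1. Results

Let $Y_n:=|Z_n|/m^n$, $Y_\infty:=W$ and $\psi_i^{(n)}(s):=-\log\mathbb E_i\{e^{-sY_n}\}$. Finite values of $n$ are considered only under $(**)$. For $N\le n\le\infty$,
$$\psi^{(n)}(m^Ns)=F^N\big(\psi^{(n-N)}(s)\big).\tag{5}$$
Since $\psi^{(n)}\to\psi$, the vectors $\psi^{(n)}(s)$ with $1\le s\le m$ lie between two fixed positive vectors.

LEMMA 4.1. *Let $\mu_i=1$ and $s\to\infty$. Assume that either $n=\infty$, or $n\to\infty$ and $s=o(nm^n)$. Then*
$$\psi_i^{(n)}(s)\sim c_i(\log_ms)^{d_i+1}.$$

### 4.2. Proofs

PROOF OF LEMMA 4.1. If $s\le m^n$, use (5) with $N=\lfloor\log_ms\rfloor$ and Proposition 3.2(a). Otherwise $s=\theta m^n$ with $1\le\theta=o(n)$, and $\psi^{(n)}(s)=F^n(\theta\mathbf 1)$. By Lemma 3.1, $\theta\mathbf 1\le F^j(\mathbf 1)$ for some $j=o(n)$. Hence $\psi^{(n)}(s)$ lies between $F^n(\mathbf 1)$ and $F^{n+j}(\mathbf 1)$, while $\log_ms\sim n$. □

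PROOF OF THEOREM 1(a), AND OF THEOREM 4 WHEN $\mu_i=1$. Take $n=\infty$ for Theorem 1 and $\varepsilon=k_n/m^n$ for Theorem 4. Let $\Lambda:=c_i(\log_m(1/\varepsilon))^{d_i+1}$ and $s:=2\Lambda/\varepsilon$. Then
$$e^{-\psi_i^{(n)}(s)}-e^{-2\Lambda}\le\mathbb P_i(Y_n\le\varepsilon)\le e^{1-\psi_i^{(n)}(1/\varepsilon)}.$$
In the setting of Theorem 4, $s/m^n\le Cn^{d_i+1}/k_n=o(n)$. So Lemma 4.1 applies at $s$ and at $1/\varepsilon$, and both values of $\psi_i^{(n)}$ are equivalent to $\Lambda$. □

PROOF THAT $\mu\le m$, AND OF THEOREM 1(c). By (1) and the concavity of $\psi_i$,
$$c\,b_i(n)\le\psi_i(m^n)\le m^n\psi_i(1).$$
Hence $\mu\le m$. If $\mu=m$, the bound $\mathbb P_i(W\le\varepsilon)\le\exp(m^n\varepsilon-\psi_i(m^n))$ tends to zero with $n$ for every small $\varepsilon$. □

PROOF OF THEOREM 5. We use the identity
$$\Gamma(r)\,\mathbb E_k\{Y_n^{-r}\}=\int_0^\infty s^{r-1}e^{-k\cdot\psi^{(n)}(s)}\,ds.$$
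Let $r<r'<k\cdot\alpha$. By (5), Lemma 3.1 and Proposition 3.2, $e^{-k\cdot\psi^{(n)}(s)}\le Cs^{-r'}$ for $1\le s\le m^n$, uniformly in $n$. For $s>m^n$, the inequality $Y_n\ge m^{-n}$ gives
$$e^{-k\cdot\psi^{(n)}(s)}\le e^{1-s/m^n}e^{-k\cdot\psi^{(n)}(m^n)}\le Cs^{-r'}.$$
Dominated convergence gives the finite limit.

If $k\cdot\alpha\le r$, every type present in $k$ has order $(1,0)$. The upper bound in Proposition 3.2(a) gives $e^{-k\cdot\psi(s)}\ge cs^{-k\cdot\alpha}$ for $s\ge1$. The integral diverges for $n=\infty$, and Fatou's lemma concludes. □

## 5. Exponential growth

### 5.1. Results

Fix a type $i$ of order $(\mu,d)$ with $1<\mu<m$, and let $\mathcal I$ be its layer. In this section $N$ and $l$ are multiples of $p$, and $a_N:=N^d\mu^N$. By (5), Lemma 3.1 and Proposition 3.2, for every type $j$ and every $s>0$, the limit
$$\Psi_j(s):=\lim_{N\to\infty,\ n-N\to\infty}\psi_j^{(n)}(m^Ns)/a_N\tag{6}$$
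exists, the value $n=\infty$ being allowed. It is zero if the order of $j$ is lower than $(\mu,d)$, and infinite if it is higher.

For $j\in\mathcal I$, the function $\Psi_j$ is positive, concave and nondecreasing, and $\Psi_j(m^ps)=\mu^p\Psi_j(s)$. Hence $\Psi_j(s)\asymp s^\beta$ on $(0,\infty)$.

DEFINITION 5.1. Let $\mathcal Z_l$ be the finite set of minimal elements of the support of $Z_l$ under $\mathbb P_i$. For $z\in\mathcal Z_l$ and $x>0$, let
$$\Psi_z(s):=\mu^{-l}\sum_jz_j\Psi_j(s),\qquad I_l(x):=\min_{z\in\mathcal Z_l}\ \sup_{s>0}\{\Psi_z(s)-sx\}.$$

Exchanging the minimum and the supremum would give Chernoff's exponent. Theorem 3 shows that this exchange is not allowed in general.

PROPOSITION 5.2. *When $l\to\infty$, $I_l$ converges to a positive continuous function $I$ such that $I((\mu/m)^px)=\mu^pI(x)$. When $N\to\infty$ and $n-N\to\infty$,*
$$-a_N^{-1}\log\mathbb P_i\big(Y_n\le xa_Nm^{-N}\big)\to I(x),\tag{7}$$
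*locally uniformly in $x>0$.*

The function in Theorem 1(b) is $G_i(x):=x^{\beta/(1-\beta)}I(x)$.

### 5.2. Proofs

PROOF OF PROPOSITION 5.2. *Uniform bounds.* Applying (1) to $F^l$ in (5) and passing to the limit gives $\Psi_i=\min_{z\in\mathcal Z_l}\Psi_z$. Let $\kappa(z):=\mu^{-l}\sum_{j\in\mathcal I}z_j$. If $\Psi_z$ is finite, then $\Psi_z(s)\asymp\kappa(z)s^\beta$, with constants independent of $l$ and $z$. Hence $\kappa(z)\ge c$ for all such $z$, and $\kappa(z)\le C$ for at least one of them.

The supremum of $\kappa s^\beta-sx$ is a constant multiple of $\kappa^{1/(1-\beta)}x^{-\beta/(1-\beta)}$. Therefore $I_l(x)\asymp x^{-\beta/(1-\beta)}$, and every $z$ which attains the minimum in $I_l(x)$ satisfies $\kappa(z)\asymp1$. Both estimates are uniform in $l$ and $x$.

Consequently there are $0<s_-<s_1<s_+$, depending continuously on $x$ and not on $l$, with the following property. For such an optimal $z$ and for every $x'\in[x/2,x]$, the concave function $\Psi_z(s)-sx'$ is strictly larger at $s_1$ than at $s_-$ and at $s_+$. Its maximum thus lies in $(s_-,s_+)$. In particular,
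$$I_l(x)\le I_l(x')\le I_l(x)+s_+(x-x').\tag{8}$$

*Decomposition at generation $l$.* Given $Z_l=z$, the variable $S:=m^NY_n/a_N$ is a sum of $|z|$ independent terms. The term attached to an individual of type $j$ is distributed like $m^{N-l}Y_{n-l}/a_N$ under $\mathbb P_j$. By (6), for fixed $l$,
$$\Psi_z^N(s):=-a_N^{-1}\log\mathbb E_i\{e^{-a_NsS}\mid Z_l=z\}\to\Psi_z(s).$$
When the limit is finite, the convergence is locally uniform, by concavity.

*Upper bound on the probability.* Every possible value of $Z_l$ dominates an element of $\mathcal Z_l$, and adding individuals increases $S$. Hence
$$\mathbb P_i(S\le x)\le\max_{z\in\mathcal Z_l}\mathbb P_i(S\le x\mid Z_l=z).$$
Chernoff's bound, applied to each $z$ separately, shows that the lower limit of the left-hand side of (7) is at least $I_l(x)$.

*Lower bound on the probability.* Let $z$ be optimal for $I_l(x)$, and let $0<\delta<x/2$. For large $N$, the function $\Psi_z^N(s)-s(x-\delta)$ attains its maximum at some $s_N\in(s_-,s_+)$. Put $\lambda:=a_Ns_N$, and let $\widetilde{\mathbb P}$ be the conditional law given $Z_l=z$, tilted by $e^{-\lambda S}$. Under $\widetilde{\mathbb P}$, the terms of $S$ remain independent and $S$ has mean $x-\delta$.

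Let $X$ be one of these terms, and let $e^{-\chi}$ be its Laplace transform at $\lambda$ before tilting. For $t\ge0$,
$$\widetilde{\mathbb P}(\lambda X>\chi+t)\le e^{-t},\qquad\text{hence}\qquad\widetilde{\mathbb E}\{X^2\}\le(\chi+2)^2/\lambda^2.$$
For the $\kappa(z)\mu^l$ individuals with type $j\in\mathcal I$, we have $\chi/a_N\le\mu^{-l}\Psi_j(s_+)+o(1)$. For the others, whose number does not depend on $N$, we have $\chi/a_N\to0$. Thus, for large $N$, the variance of $S$ under $\widetilde{\mathbb P}$ is at most $C_x\mu^{-l}$, where $C_x$ does not depend on $l$ or $\delta$.

Take $l$ large and $\delta:=(2C_x\mu^{-l})^{1/2}$. By Chebyshev's inequality, $\widetilde{\mathbb P}(x-2\delta\le S\le x)\ge1/2$. Undoing the tilt gives
$$\mathbb P_i(S\le x)\ge\tfrac12\,\mathbb P_i(Z_l=z)\exp\big(-a_N[\Psi_z^N(s_N)-s_N(x-2\delta)]\big).$$
So the upper limit of the left-hand side of (7) is at most $I_l(x)+2s_+\delta$.

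*Conclusion.* Since $\delta\to0$ when $l\to\infty$, the limit in (7) exists and equals $\lim I_l(x)$. It is positive by the uniform bounds and continuous by (8). The convergence is locally uniform because the functions are monotone in $x$. Replacing $N$ by $N+p$ in (7) gives the scaling relation. □

PROOF OF THEOREM 1(b), AND OF THEOREM 4 WHEN $\mu_i>1$. Again take $n=\infty$ for Theorem 1 and $\varepsilon=k_n/m^n$ for Theorem 4. For small $\varepsilon$, choose a multiple $N$ of $p$ such that $x:=\varepsilon m^N/a_N$ lies in a fixed interval $[1,C]$. Then $N\sim L_\varepsilon$.

In the setting of Theorem 4, $n-N\to\infty$. Otherwise, along a subsequence, $a_Nm^{-N}=O(a_nm^{-n})$, that is, $k_n=O(b_i(n))$, which is excluded.

By (7) and the scaling relation,
$$-\log\mathbb P_i(Y_n\le\varepsilon)\sim N^d\mu^NI(x)=N^dI(\varepsilon N^{-d})\sim L_\varepsilon^d\,I(\varepsilon L_\varepsilon^{-d}).$$
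The last step uses the uniform continuity of $t\mapsto\log I(e^t)$. Since $(m/\mu)^{\beta/(1-\beta)}=\mu$, the scaling relation is the announced periodicity of $G_i$. □

## 6. Examples

### 6.1. Prescribed orders

PROOF OF THEOREM 2. Let $B$ be the given matrix. Let $A$ be the block matrix with $d+1$ copies of $B$ on the diagonal, identity blocks just below the diagonal, and zeros elsewhere. Give type $i$ the broods $A_i$ and $A_i+\mathbf 1$, each with probability $1/2$.

The mean matrix is obtained by adding $1/2$ to every entry of $A$. It is positive, and $m>\mu$. Furthermore $T(x)=Ax$. On the last block,
$$A^n\mathbf 1=\sum_{j\le d}\binom njB^{n-j}\mathbf 1\asymp n^d\mu^n.\qquad\square$$

For instance, let $B=(1)$ and $d=1$. Type 1 has the broods $(1,0)$ and $(2,1)$, type 2 has the broods $(1,1)$ and $(2,2)$, and $m=(3+\sqrt3)/2$. Section 3 gives $c_1=\log2$ and $c_2=(\log2)/2$. Thus this two-type process, whose mean matrix is positive, satisfies
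$$\log\mathbb P_1(W\le\varepsilon)\sim\frac{\log2}{\log m}\log\varepsilon,\qquad\log\mathbb P_2(W\le\varepsilon)\sim-\frac{\log2}{2\log^2m}\log^2\varepsilon.$$

### 6.2. Two strategies which alternate

PROOF OF THEOREM 3. Let $\pi_1:=1/2$ and $\pi_2:=1/4$. For $t=1,2$, let
$$\Theta_t(s):=-\log\big(\pi_t^2+\pi_t(1-\pi_t)e^{-s}\big).$$
The ratio $\Theta_1/\Theta_2$ has a positive derivative at $0$. Hence there are positive integers $j_1,j_2$ and $s_0>0$ such that $j_1\Theta_1-j_2\Theta_2$ vanishes at $s_0$ with a positive derivative.

Let $R$ be a large integer. An individual of type $t\in\{1,2\}$ has two children of its own type with probability $\pi_t$, and the large brood $(R,R,1)$ otherwise. An individual of type 3 has $j_1$ children of type 1 or $j_2$ children of type 2, with equal probabilities. The mean matrix is primitive and $m\ge R/2$. Every type has order $(2,0)$, and one can take $p=1$ because $H^2=H$.

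*The limit $R\to\infty$.* The statement is unchanged if $W$ is multiplied by a constant. We normalize $W$ so that its conditional mean, given a large first brood, is $1$. For $t=1,2$,
$$\mathbb E_t\{W\}=2\pi_t\mathbb E_t\{W\}/m+1-\pi_t,$$
so the three means are bounded in $R$. The largest variance $\sigma^2$ is finite, since the broods are bounded. Conditioning on the first brood gives $\sigma^2\le C+(2R+1)\sigma^2/m^2$, so $\sigma^2$ is bounded too.

Therefore, under $\mathbb P_t$, $W$ tends in probability to $1$ given a large first brood and to $0$ given a small one. This means that $\psi_t(s)\to-\log(\pi_t+(1-\pi_t)e^{-s})$.

Next, $\psi_t(ms)=2\psi_t(s)+\Delta_t(s)$, where
$$-\log\big(\pi_t+(1-\pi_t)e^{-(R-2)\psi_t(s)}\big)\le\Delta_t(s)\le-\log\pi_t.$$
It follows that
$$\Psi_t(s)=\psi_t(s)+\sum_{n\ge0}2^{-n-1}\Delta_t(m^ns)\to\Theta_t(s).$$
These functions are concave, so their one-sided derivatives also converge, locally uniformly.

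Fix a large $R$ and put $\Psi^{(t)}:=j_t\Psi_t/2$. There exist $x_0>0$ and an open interval around $s_0$ on which $\Psi^{(1)}(s)-sx_0$ strictly increases, $\Psi^{(2)}(s)-sx_0$ strictly decreases, and the two functions cross.

*The two strategies.* Conditioning type 3 on its first brood amounts to adding a type whose only brood is $j_t$ children of type $t$. For this type, each $\mathcal Z_l$ is a singleton. By Proposition 5.2, its rate function in (7) is
$$I^{(t)}(x):=\sup_{s>0}\{\Psi^{(t)}(s)-sx\}.$$
The rate function of type 3 is therefore $\min(I^{(1)},I^{(2)})$. On the other hand, $\Psi_3=\min(\Psi^{(1)},\Psi^{(2)})$.

The concave function $\Psi_3(s)-sx_0$ attains its maximum at the crossing point, and neither of the functions $\Psi^{(t)}(s)-sx_0$ does. Hence
$$\min\big(I^{(1)}(x_0),I^{(2)}(x_0)\big)>\sup_{s>0}\{\Psi_3(s)-sx_0\}>0.$$
For $\varepsilon=x_0(2/m)^N$, (6) and concavity show that $\sup_s\{\psi_3(s)-s\varepsilon\}$ is equivalent to $2^N$ times the last supremum. This proves the first assertion.

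Finally, concave duality gives $\Psi^{(t)}(s)=\inf_{x>0}\{I^{(t)}(x)+sx\}$. Since $\Psi^{(1)}-\Psi^{(2)}$ takes both signs, so does $I^{(1)}-I^{(2)}$. Along $\varepsilon=x(2/m)^N$, the conditional law of $Z_1$ concentrates on the brood with the smaller rate at $x$. Two values of $x$ thus give two different limits. □
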